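# A classification of the rational breathers of the multi-component nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all bounded solutions of the $n$-component NLS equation whose components are plane waves times rational functions of $x$. The number of components, the signs of the nonlinearity and the background are arbitrary. These solutions are in bijection with an explicit set of finite-dimensional vector spaces, and they form a disjoint union of affine spaces indexed by tuples of core partitions. Each is global, rational in time and localized in space-time. We also compute the space-time integral of the squared intensity deviation. For $n=1$ this proves a conjecture of Ankiewicz and Akhmediev.

## 1. Introduction

Consider
$$i\psi_{j,t}+\psi_{j,xx}+2\Big(\sum_{l=1}^n s_l|\psi_l|^2\Big)\psi_j=0,\qquad j=1,\dots,n,\quad s_l=\pm1. \tag{1}$$

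### Previous results

Kalla [1, §4.3.2] constructed $N$-rational breathers of (1) for $N\le n$, each summand attached to a different conjugate pair of critical points of a real rational function. Much larger families are now known.

* For $n=1$ there are rogue waves of every order $N$, with denominators of degree $N(N+1)$ and $2N$ real parameters including translations [2, 3, 4].
* Higher-order solutions for $n=2$ appear in [5]. For all $n$, Zhang, Ling and Yan [6] gave Darboux formulas with several poles of arbitrary order. Zhang, Huang, Feng and Wu [7] gave block Gram determinants at a critical point of maximal multiplicity. The resulting patterns are studied in [7, 8].

These results construct solutions but do not show that there are no others. The classification attempts in [9, 10] work within a given dressing or determinant ansatz. A classification exists for the Boussinesq equation [11]. I know of none for (1), even when $n=1$.

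Ankiewicz and Akhmediev [12] conjectured that for a scalar rogue wave the normalized integral of $(|\psi|^2-1)^2$ over the plane is a triangular number. This is Conjecture 6.1 of [13], where the Boussinesq analogue is proved. I have not found a proof for NLS in the literature.

### Definitions

A **rational breather** is a classical solution of (1) on $\mathbb R\times I$, with $I$ an open interval, such that:

1. it is bounded in $x$ for each $t$;
2. for some real $k_j$, each $e^{-ik_jx}\psi_j$ is a quotient of polynomials in $x$ whose coefficients are complex-valued real-analytic functions of $t$.

Neither rationality nor decay in $t$ is assumed.

Put $\partial=\partial_x$, $D=-i\partial$ and $e_z=e^{i(zx-z^2t)}$. The limits $\alpha_j(t)$ of $e^{-ik_jx}\psi_j$ at $x=\infty$ satisfy $i\alpha_j'=(k_j^2-2\sum s_l|\alpha_l|^2)\alpha_j$, so $|\alpha_j|$ is constant. Hence $\psi$ is asymptotic to a plane wave, its **background**:
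$$\psi^0_j=a_je^{2i\rho t}e_{k_j},\qquad a_j\in\mathbb C,\quad \sigma_j=s_j|a_j|^2,\quad \rho=\sum_j\sigma_j .$$
The $a_j$ may vanish and the $k_j$ may coincide. Set
$$F(z)=z-\sum_{j=1}^n\frac{\sigma_j}{z-k_j}.$$

For $c\in\mathbb C$ let $\mathcal S_c$ be the span of the functions $\partial_z^me_z|_{z=c}$, $m\ge0$. The *order* of a nonzero element is the largest $m$ that occurs in it. Restriction to any fixed time identifies $\mathcal S_c$ with $\mathbb C[x]e^{icx}$. A rational function $f$ regular at $c$ acts on $\mathcal S_c$ by $f(D)\partial_z^me_z=\partial_z^m(f(z)e_z)$.

A **graded space** is a finite-dimensional space $V=\bigoplus_cV_c$ with $V_c\subset\mathcal S_c$, where $c$ ranges over the upper half-plane $\mathbb C_+$. Let $S_c$ be the set of orders of elements of $V_c$, and put
$$d_c=\dim V_c=\#S_c,\qquad \kappa_c=\sum_{m\in S_c}m-\binom{d_c}2,\qquad\kappa=\sum_c\kappa_c .$$
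Write a basis of $V$ as a row vector $v$, and let $\dagger$ denote conjugate transpose. Define
$$G=\int_x^\infty v^\dagger v\,dx',\qquad T_Vh=h-vG^{-1}\int_x^\infty v^\dagger h\,dx',\qquad B_V(z)=\prod_c\Big(\frac{z-c}{z-\bar c}\Big)^{d_c}.$$
The matrix $G$ is positive definite, and $T_V$ does not depend on the basis. Call $V$ **admissible** if
$$F(D)V\subset V\quad\text{and}\quad e_c\notin V\ \text{ for all } c .$$

### Results

**Theorem 1 (classification).** *For every background, the formula*
$$\psi_j=a_je^{2i\rho t}\,B_V(k_j)^{-1}\,T_Ve_{k_j} \tag{2}$$
*is a bijection from the admissible spaces onto the rational breathers with that background.*

For $c\in\mathbb C_+$ let $r_c\geq1$ be the order of vanishing of $F-F(c)$ at $c$.

**Theorem 2 (parameters).** *The order sets of admissible spaces are exactly*
$$S_c=\{\nu+lr_c:\ 1\le\nu<r_c,\ 0\le l<N_{c,\nu}\}, \tag{3}$$
*with arbitrary integers $N_{c,\nu}\ge0$. For $N_{c,\nu}>0$ put $m_{c,\nu}=\nu+(N_{c,\nu}-1)r_c$. Each admissible space with order sets (3) arises exactly once as*
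$$V=\operatorname{span}\{(F(D)-F(c))^l\,p_{c,\nu}:\ 0\le l<N_{c,\nu}\},$$
*where*
$$p_{c,\nu}=\Big(\partial_z^{m_{c,\nu}}+\sum_{0\le m<m_{c,\nu},\ m\notin S_c}\gamma_{c,\nu,m}\,\partial_z^m\Big)e_z\Big|_{z=c}$$
*and the $\gamma_{c,\nu,m}\in\mathbb C$ are free. In particular, a background carries a rational breather other than itself if and only if $F'$ has a non-real zero.*

**Theorem 3 (localization and quantization).** *Every rational breather extends to a smooth solution on $\mathbb R^2$, with*
$$\psi_j=\psi_j^0\Big(1+\frac{p_j}{\tau}\Big),\qquad \sum_js_j|\psi_j|^2-\rho=\partial^2\log\tau .$$
*Here $\tau>0$ is a polynomial in $(x,t)$ with top homogeneous part $\prod_c|x-2ct|^{2\kappa_c}$, and the $p_j$ are polynomials of degree less than $2\kappa$. Thus $\psi-\psi^0=O((x^2+t^2)^{-1/2})$. Moreover*
$$\iint_{\mathbb R^2}\Big(\sum_js_j|\psi_j|^2-\rho\Big)^2dx\,dt=4\pi\sum_c\kappa_c\operatorname{Im}c. \tag{4}$$

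**Corollary 4.** *Let $n=1$. If $s_1=-1$ or $a_1=0$, the background is the only rational breather. Otherwise the rational breathers form the disjoint union $\bigsqcup_{N\ge0}\mathbb C^N$. On the $N$-th piece, $\deg\tau=N(N+1)$ and*
$$\iint_{\mathbb R^2}(|\psi|^2-|a_1|^2)^2\,dx\,dt=2\pi|a_1|\,N(N+1).$$

Taking $|a_1|=\frac12$ and passing to $2\psi$ gives Conjecture 6.1 of [13].

The sets (3) are the sets of first-column hook lengths of $r_c$-core partitions, and $\kappa_c$ is the size of the partition. In the focusing case with nonzero $a_j$ and distinct $k_j$, the function $F'$ has $2n$ zeros, none real. The families are then indexed by $\mathbb Z_{\ge0}^n$. Kalla's solutions correspond to $S_c\subset\{1\}$; her function $f$ gives $F=-1/f+\text{const}$ after a Möbius change of variable.

**What is new.** The main new result is that (2) gives *all* rational breathers. The other contributions are the irredundant parametrization for every background and the identity (4).

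Formula (2) itself is a binary Darboux transformation [14] of the kind used in [3, 6, 7]. The completeness proof borrows several tools: Krichever's use of the linear problem to study poles [15], the lowering of poles by Darboux transformations [16], Wilson's exchange of $x$ and $z$ [17], and the Lax operator of the constrained KP hierarchy (see [18]). Its key step is Proposition 10, which treats poles of any order without assuming trivial monodromy.

Throughout,
$$H_0=i\partial_t+\partial^2,\qquad H=H_0+u .$$

## 2. The Gram construction

Let $V$ be a graded space. Put
$$g=vG^{-1},\qquad b(h)=\int_x^\infty v^\dagger h\,dx',\qquad u=2\partial^2\log\det G=-2(gv^\dagger)_x .$$
Then $T_Vh=h-g\,b(h)$ is defined on $\mathcal S=\bigoplus_{\operatorname{Im}z\ge0}\mathcal S_z$. Since $G_x=-v^\dagger v$,
$$(G^{-1}b(h))_x=-g^\dagger\,T_Vh. \tag{5}$$

**Lemma 5.** *We have $HT_Vh=0$ for $h\in\mathcal S$. The kernel of $T_V$ on $\mathcal S$ is $V$.*

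*Proof.* From $H_0v=0$ and $H_0h=0$ we get $i\,b(h)_t=v^\dagger h_x-v_x^\dagger h$, and so $H_0b(h)=-2v_x^\dagger h$. Hence
$$H(g\,b(h))=(Hg)\,b(h)+uh .$$
Let $h$ run through the entries of $v$. Since $gG=v$ and $Hv=uv$, we find $(Hg)G=0$. Thus $Hg=0$, and $HT_Vh=uh-uh=0$.

Clearly $T_Vv=0$. If $T_Vh=0$, then $h=vG^{-1}b(h)$, and $G^{-1}b(h)$ is independent of $x$ by (5). Restricting to one time shows that $h\in V$. ∎

**Lemma 6.** *There is a polynomial $\tau(x,t)>0$ with top part $\prod_c|x-2ct|^{2\kappa_c}$ such that $u=2\partial^2\log\tau$ and*
$$w_V:=\frac{T_Ve_z}{B_V(z)\,e_z}=1+\frac{p(x,t,z)}{\tau(x,t)} .$$
*Here $p$ is a polynomial in $(x,t)$ of degree less than $2\kappa$. Its coefficients are rational in $z$, have no real poles, and vanish at $z=\infty$.*

*Proof.* Choose a basis $v_\mu=\ell_\mu(e_z)$, where
$$\ell_\mu(f)=f^{(m_\mu)}(c_\mu)/m_\mu!+\text{lower derivatives at }c_\mu$$
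and the pairs $(c_\mu,m_\mu)$ are distinct. Let $\Lambda$ be the functional that applies, for every $\mu$, $\ell_\mu$ in a variable $z_\mu$ and the conjugate functional at $\bar c_\mu$ in a variable $\zeta_\mu$. Put
$$\Phi=\prod_\mu\frac{e_{z_\mu}}{e_{\zeta_\mu}}\ \det\Big(\frac{i}{z_\nu-\zeta_\mu}\Big).$$
Multilinearity of the determinant gives
$$\det G=\Lambda[\Phi],\qquad \det G\cdot T_Ve_z=\det\begin{pmatrix}G&b(e_z)\\ v&e_z\end{pmatrix}=e_z\,\Lambda\Big[\Phi\prod_\mu\frac{z-z_\mu}{z-\zeta_\mu}\Big]. \tag{6}$$
For the last equality, note that the bordered Cauchy determinant is rational in $z$ with at most simple poles at the $\zeta_\mu$. It vanishes at the $z_\mu$ and equals the unbordered determinant at $z=\infty$.

Write $z_\mu=c_\mu+\epsilon_\mu$, $\zeta_\mu=\bar c_\mu+\epsilon'_\mu$ and $X_c=x-2ct$. By Cauchy's formula, the determinant in $\Phi$ is $\Delta(\epsilon)\Delta(\epsilon')U(\epsilon,\epsilon')$. Here $U$ is holomorphic and nonzero at $0$, and
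$$\Delta(\epsilon)=\prod_{\mu<\nu,\ c_\mu=c_\nu}(\epsilon_\nu-\epsilon_\mu)$$
has degree $\sum_c\binom{d_c}2$. Also
$$e_{z_\mu}=e_{c_\mu}\exp(i\epsilon_\mu X_{c_\mu}-i\epsilon_\mu^2t),$$
and the coefficient of $\epsilon_\mu^l$ in the exponential is $(iX_{c_\mu})^l/l!$ plus terms of lower degree in $(x,t)$.

It follows that $\det G/\prod|e_{c_\mu}|^2$ is a polynomial of degree at most $2\kappa$. Its part of degree $2\kappa$ is
$$U(0)\prod_c|X_c|^{2\kappa_c}\,\Big|\det\Big(\frac1{(m-l)!}\Big)_{m\in S_c,\ 0\le l<d_c}\Big|^2 .$$
The last determinant is the Vandermonde determinant of $S_c$ divided by $\prod m!$, so it is nonzero. Normalizing gives $\tau$.

The extra factor in (6) multiplies $U$ by a holomorphic function whose value at $0$ is $B_V(z)$. So it multiplies the top part by $B_V(z)$, which gives the degree bound on $p$. The dependence on $z$ is clear from (6). ∎

**Proposition 7.** *If $F(D)V\subset V$, then (2) is a rational breather on $\mathbb R^2$ with background $\psi^0$, and $u=2\sum s_j|\psi_j|^2-2\rho$.*

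*Proof.* Put $\Psi_j=T_Ve_{k_j}$, $b_j=b(e_{k_j})$ and $f_j=(D-k_j)^{-1}v$. Since $\bar e_{k_j}v=D(\bar e_{k_j}f_j)$,
$$b_j=-ie_{k_j}f_j^\dagger. \tag{7}$$
By (5), $(b_j^\dagger G^{-1}b_j)_x=|\Psi_j|^2-1$. Therefore
$$\sum_j\sigma_j(|\Psi_j|^2-1)-\frac u2=\partial\operatorname{tr}\Big[G^{-1}\Big(v^\dagger v+\sum_j\sigma_jf_j^\dagger f_j\Big)\Big]. \tag{8}$$

Let $J=\int_x^\infty v^\dagger F(D)v\,dx'$. Apply the identity $\int_x^\infty(f^\dagger Df-(Df)^\dagger f)\,dx'=if^\dagger f$ to $f=v$ and to $f=f_j$. This gives
$$J-J^\dagger=i\Big(v^\dagger v+\sum_j\sigma_jf_j^\dagger f_j\Big).$$
By hypothesis $F(D)v=vM$ with $M$ constant, so $J=GM$. The trace in (8) is then the constant $2\operatorname{Im}\operatorname{tr}M$, and both sides of (8) vanish.

Since $|B_V(k_j)|=1$, this is the stated formula for $u$. Lemma 5 now gives (1), and Lemma 6 gives the remaining assertions. ∎

## 3. Algebraic preliminaries

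We use formal pseudodifferential operators. The *symbol* of $W=\sum w_lD^{-l}$ is $w=\sum w_lz^{-l}$. For $W=1+\sum_{l\ge1}w_lD^{-l}$, the relation $HW=WH_0$ means $(H+2iz\partial)w=0$, that is,
$$Hw_l+2i\,\partial w_{l+1}=0\qquad(l\ge0,\ w_0=1). \tag{9}$$
We will often use the identity
$$\partial^{-1}\Omega_x\partial^{-1}=\Omega\partial^{-1}-\partial^{-1}\Omega. \tag{10}$$

**Lemma 8.** *Over a differential field with constants $\mathbb C$, a finite relation $\sum g_\mu\partial^{-1}h_\mu=0$ implies $\sum g_\mu\otimes_{\mathbb C}h_\mu=0$.*

*Proof.* We may assume that the $h_\mu$ are linearly independent over $\mathbb C$. The relation says that $\sum g_\mu h_\mu^{(l)}=0$ for all $l\geq0$. The Wronskian of the $h_\mu$ is nonzero, so all $g_\mu$ vanish. ∎

**Lemma 9.** *Let $K$ be a field of characteristic zero. Let $M_1,M_2$ be monic differential operators in $\partial_z$ over $K((z^{-1}))$ such that $M_1M_2$ has coefficients in $K$. Then $M_2$ has coefficients in $K(z)$.*

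*Proof.* A series is rational exactly when its Hankel matrix has finite rank. So we may assume that $K$ is algebraically closed. The operators act on $\bigoplus_{\gamma\in K}K((z^{-1}))e^{\gamma z}$ and preserve each summand.

If an operator $M$ kills a nonzero element $f$ of one summand, then $M=M'(\partial_z-f'/f)$. The kernel of the last factor is $Kf$. By induction, $\dim\ker M\le\operatorname{ord}M$.

For $M_1M_2$ equality holds, and the kernel lies in $\bigoplus K[z]e^{\gamma z}$. Hence $\ker M_2$ has dimension $\operatorname{ord}M_2$ and lies in $\bigoplus K(z)e^{\gamma z}$. Split a factor $\partial_z-f'/f$ off $M_2$ as above. It has rational coefficients, and the remaining factor again has a kernel of full dimension in $\bigoplus K(z)e^{\gamma z}$. Induction on the order finishes the proof. ∎

## 4. Local analysis at a pole

Let $\Bbbk$ be the field of quotients of complex-valued real-analytic functions of $t$ on an interval. Fix $x_0\in\Bbbk$ and put
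$$y=x-x_0(t),\qquad\mathcal O=\Bbbk[[y]],\qquad\mathcal K=\Bbbk((y)),$$
with $\partial y=1$ and $\partial_ty=-x_0'$. The symbol $O(y^l)$ denotes an element of $y^l\mathcal O$. The residue in $y$ commutes with $\partial_t$.

**Proposition 10.** *Let $\varphi_j,\chi_j\in\mathcal K$ and $u=2\sum\varphi_j\chi_j-2\rho$. Assume that*
$$H\varphi_j=0,\qquad(-i\partial_t+\partial^2+u)\chi_j=0,\qquad u\notin\mathcal O .$$
*Then $u=-m(m+1)y^{-2}+O(y^{-1})$ for an integer $m\ge1$. Moreover, there is an operator $W_{\rm loc}=1+O(D^{-1})$ with coefficients in $\mathcal K$ such that $HW_{\rm loc}=W_{\rm loc}H_0$.*

*Proof.* Some $\varphi_j$ or $\chi_j$ has a pole, of order $m$ say. Its equation gives the stated form of $u$. For $\alpha\in\Bbbk$ we then have
$$H(\alpha y^l)=(l+m)(l-m-1)\,\alpha y^{l-2}+O(y^{l-1}), \tag{11}$$
and the same holds for the operator acting on the $\chi_j$. So every nonzero solution of either equation starts with $y^{-m}$ or $y^{m+1}$. Let $\alpha_j$ and $\beta_j$ be the coefficients of $y^{-m}$ in $\varphi_j$ and $\chi_j$.

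**(a) The obstruction.** By (11), each $\alpha\in\Bbbk$ determines a unique Laurent polynomial $h=\alpha y^{-m}+\dots+h_my^m$ with $Hh=O(y^{m-1})$. Its coefficients are linear differential operators in $t$ applied to $\alpha$. So there are $Q,K_j\in\Bbbk[\partial_t]$ with
$$Hh=(Q\alpha)\,y^{m-1}+O(y^m),\qquad\operatorname{Res}(\chi_jh)=K_j\alpha .$$
If $Q\alpha=0$, then by (11) $h$ can be completed to an exact solution in $\mathcal K$.

Taking residues in
$$\chi_jHh=i\partial_t(\chi_jh)+\partial(\chi_jh_x-\chi_{j,x}h) \tag{12}$$
gives
$$\beta_jQ=i\,\partial_t\circ K_j. \tag{13}$$
This is an identity of operators, because a nonzero element of $\Bbbk[\partial_t]$ has finite-dimensional kernel.

**(b) We show that $\sum_j\alpha_jK_j=0$.** Adjoin $\log y$. Choose $\Omega_j\in\mathcal K+(K_j\alpha)\log y$ with $\partial\Omega_j=\chi_jh$, and put
$$E_j=i\partial_t\Omega_j+\chi_jh_x-\chi_{j,x}h\ \in\ \mathcal K+\Bbbk\log y .$$
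By (12), $\partial E_j=\chi_jHh=O(y^{-1})$. Hence $E_j\in\mathcal O+\Bbbk\log y$.

Direct computation gives
$$H(\varphi_j\Omega_j)=\varphi_jE_j+2(\varphi_j\chi_j)_xh,\qquad Hh_x=(Hh)_x-u_xh .$$
Since $u_x=2\sum(\varphi_j\chi_j)_x$, the function $\Gamma=h_x+\sum\varphi_j\Omega_j$ satisfies
$$H\Gamma=(Hh)_x+\sum_j\varphi_jE_j\ \in\ y^{-m}\mathcal O+y^{-m}\mathcal O\log y .$$

Write $\Gamma=\Gamma_0+\Gamma_1\log y$ with $\Gamma_0,\Gamma_1\in\mathcal K$. Then $\Gamma_1=\gamma y^{-m}+O(y^{1-m})$, where $\gamma=\sum\alpha_jK_j\alpha$. The terms without logarithm give
$$H\Gamma_0=-\frac{2\Gamma_{1,x}}y+\frac{\Gamma_1}{y^2}+\frac{ix_0'\Gamma_1}{y}+O(y^{-m})=(2m+1)\gamma\,y^{-m-2}+O(y^{-m-1}).$$
By (11), $H\Gamma_0$ cannot have a pole of order exactly $m+2$. Indeed, the order is larger if $\Gamma_0\notin y^{-m}\mathcal O$, and smaller otherwise. Hence $\gamma=0$ for every $\alpha$.

**(c) We show that $Q=0$.** By (b) and (13),
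$$\Big(\sum_j\alpha_j\partial_t^{-1}\beta_j\Big)Q=0$$
in the division ring $\Bbbk((\partial_t^{-1}))$. Suppose $Q\ne0$. Lemma 8, applied to $\partial_t$, gives $\sum\alpha_j\otimes\beta_j=0$.

Apply a constant invertible matrix to $(\varphi_j)$ and its inverse transpose to $(\chi_j)$. This preserves the hypotheses, and we can arrange that the nonzero $\alpha_j$ are linearly independent over $\mathbb C$. Then for each $j$ either $\alpha_j=0$ or $\beta_j=0$. One factor of $\varphi_j\chi_j$ is therefore $O(y^{m+1})$, and the other is $O(y^{-m})$. So $u\in\mathcal O$, a contradiction.

**(d) Removing the pole.** For $m\geq0$, say that $H$ has property $(P_m)$ if the coefficients of $y^{-m}$ of its solutions in $y^{-m}\mathcal O$ form an infinite-dimensional space over $\mathbb C$. By (c), our operator has this property. We show by induction on $m$ that $(P_m)$ implies the existence of $W_{\rm loc}$.

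If $m=0$, some solution is a unit of $\mathcal O$. Then $u\in\mathcal O$, and (9) can be solved in $\mathcal O$.

If $m\ge1$, take a solution $\varphi=\alpha_0y^{-m}+\cdots$ with $\alpha_0\ne0$, and put
$$A=\partial-\varphi_x/\varphi,\qquad\tilde H=H+2(\varphi_x/\varphi)_x .$$
This is the elementary Darboux transformation, so $\tilde HA=AH$.

Let $\varphi f=\alpha y^{-m}+\cdots$ be another solution, with $f=f_0+f_1y+\cdots$. Then
$$if_t+f_{xx}+2(\varphi_x/\varphi)f_x=0 .$$
The two lowest orders give $f_1=0$ and $f_2=if_0'/(4m-2)$. Hence $\tilde H$ has the solution
$$A(\varphi f)=\varphi f_x=\frac{i\alpha_0(\alpha/\alpha_0)'}{2m-1}\,y^{1-m}+\cdots .$$
The map $\alpha\mapsto(\alpha/\alpha_0)'$ has one-dimensional kernel, so $\tilde H$ has property $(P_{m-1})$. Take $W_{\rm loc}=A^{-1}\tilde W_{\rm loc}\,\partial$. ∎

## 5. Proof of Theorem 1

By Proposition 7, formula (2) maps admissible spaces to rational breathers. Steps 1–6 prove surjectivity, and Step 7 proves injectivity.

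Let $\psi$ be a rational breather. Put
$$\varphi_j=e^{-2i\rho t}\psi_j=R_je_{k_j},\qquad u=2\sum_js_j|\varphi_j|^2-2\rho .$$
Then $R_j,u\in\Bbbk(x)$ and $H\varphi_j=0$. At $x=\infty$ we have $R_j\to a_j$ and $u\to0$.

By analyticity it suffices to prove (2) on a subinterval of $I$. Shrink $I$ so that all poles $x_0(t)$ of $u$ are analytic in $t$. They are non-real for generic $t$, because $u$ is bounded on $\mathbb R$. Here "generic" means outside a discrete set. Proposition 10 applies at each pole, with $\chi_j=s_j\bar\varphi_j$.

On operators, $\dagger$ denotes the formal Hermitian adjoint, so $D^\dagger=D$ and $H^\dagger=H$. We will use the following fact.

> **(U)** Let $A$ be a pseudodifferential operator whose coefficients lie in $\Bbbk(x)$ and vanish at $x=\infty$. If $HA=AH_0$ or $H_0A=AH_0$, then $A=0$.

Indeed, either equation forces the leading coefficient of $A$ to be independent of $x$.

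### Step 1. A global wave operator

We solve (9) with $w_l\in\Bbbk(x)$ vanishing at infinity for $l\geq1$. We require $w_l$ to have poles only at the poles of $u$, of order at most the corresponding $m$.

Suppose $w_0,\dots,w_l$ have been found, and put $W^{(l)}=\sum_{\nu\le l}w_\nu D^{-\nu}$. Then
$$HW^{(l)}-W^{(l)}H_0=(Hw_l)D^{-l}.$$
At a pole of $u$, put $C=W_{\rm loc}^{-1}W^{(l)}=\sum C_\nu D^{-\nu}$. We have $[H_0,C]=W_{\rm loc}^{-1}(Hw_l)D^{-l}$, so
$$H_0C_\nu+2i\partial C_{\nu+1}=0\quad(\nu<l),\qquad H_0C_l+2i\partial C_{l+1}=Hw_l .$$
Since $C_0=1$, the first equations give $C_0,\dots,C_l\in\mathcal O$. The last then gives $\operatorname{Res}Hw_l=0$.

Thus $Hw_l$ has no residues and vanishes at infinity. By (11), its poles have order at most $m+1$. Integrating its partial fraction expansion gives $w_{l+1}$.

We obtain $W$ with $HW=WH_0$. The operator $W^\dagger W-1$ commutes with $H_0$, so (U) gives
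$$W^\dagger W=1. \tag{14}$$

### Step 2. The symbol $w$ is rational in $z$, with constant poles

By Step 1 there is a monic $\theta\in\Bbbk[x]$ such that every $\theta w_l$ with $l\ge1$ is a polynomial of degree less than $\deg\theta$. By (14),
$$(\theta W)(W^\dagger\bar\theta)=\theta\bar\theta .$$

Consider the operators whose coefficients are polynomials in $x$ of bounded degree. The substitution $D\mapsto z$, $x\mapsto i\partial_z$ identifies their ring with $\Bbbk((z^{-1}))[\partial_z]$. Under it, $\theta\bar\theta$ has constant coefficients, and both factors on the left are monic up to a power of $i$.

Write $\theta w=\sum_\nu\omega_\nu(z)x^\nu$. Then $W^\dagger\bar\theta=\sum_\nu\bar\omega_\nu(D)x^\nu$, where the bar conjugates coefficients. Lemma 9 gives $\omega_\nu\in\Bbbk(z)$.

Let $q\in\Bbbk[z]$ be the monic polynomial of least degree such that $qw$ is a polynomial in $z$. Let $q_1$ be a monic irreducible factor of $q$. If $\partial_tq_1\ne0$, then $q_1\nmid\partial_tq_1$. In that case $w_t$ has a pole along $q_1$ of higher order than every other term of
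$$iw_t+w_{xx}+2izw_x+uw=0,$$
which is impossible. Hence $q\in\mathbb C[z]$.

Therefore $P=Wq(D)$ is a differential operator, and
$$HP=PH_0,\qquad P^\dagger P=\bar q(D)q(D). \tag{15}$$
Its coefficients tend to those of $q(D)$ at $x=\infty$. For generic $t$ they are smooth on $\mathbb R$.

### Step 3. The polynomial $q$ has no real zeros

Suppose $q(k)=0$ with $k$ real. Take $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put $h_R=e^{ikx}\eta(x/R)$. For generic $t$, (15) gives
$$\int_{-R}^R|Pe^{ikx}|^2dx\le\|Ph_R\|_{L^2}^2=\|q(D)h_R\|_{L^2}^2=O(1/R).$$
So $Pe^{ikx}=0$, which means that $qw$ vanishes at $z=k$. This contradicts the minimality of $q$.

### Step 4. The components $\varphi_j$

We claim that
$$\varphi_j=a_j\,w(x,t,k_j)\,e_{k_j}. \tag{16}$$
The difference of the two sides is killed by $H$. It has the form $re_{k_j}$, with $r\in\Bbbk(x)$ vanishing at infinity.

Since $H_0P^\dagger=P^\dagger H$, the function $P^\dagger(re_{k_j})=\tilde re_{k_j}$ is killed by $H_0$. So $\tilde r$ has no finite poles, because at a pole nothing could cancel $\tilde r_{xx}$. It also vanishes at infinity, so $\tilde r=0$. But if $r\ne0$, then $\tilde r/r\to\bar q(k_j)\ne0$ as $x\to\infty$. Hence $r=0$.

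### Step 5. Recovering $V$

Let $q_+$ be the monic factor of $q$ containing its zeros in $\mathbb C_+$. Put
$$B=q_+/\bar q_+,\qquad T=WB(D).$$
Then $TT^\dagger=1$ and $HT=TH_0$. The symbol $Bw$ has poles in $z$ only in the open lower half-plane. By the minimality of $q$, and because $w\to1$ at $x=\infty$,
$$(Bw)|_{z=c}\not\equiv0\qquad\text{for every }c\in\mathbb C_+. \tag{17}$$

Fix a generic time $t_0$. Expand $Bw$ in partial fractions in $z$, and use
$$(D-\bar c)^{-l}=i^l\sum_{\mu+\nu=l-1}\frac{x^\mu e^{i\bar cx}}{\mu!}\,\partial^{-1}\,\frac{(-x)^\nu e^{-i\bar cx}}{\nu!}.$$
This gives $T=1+g\partial^{-1}v^\dagger$ at $t_0$, for row vectors with entries
$$v_\mu\in\mathbb C[x]e^{ic_\mu x},\qquad g_\mu\in\mathbb C(x)e^{i\bar c_\mu x},\qquad c_\mu\in\mathbb C_+ .$$
Take the number of entries minimal. Then the $v_\mu$ are linearly independent, and so are the $g_\mu$.

Let $G=\int_x^\infty v^\dagger v\,dx'$. We have $T^\dagger=1-v\partial^{-1}g^\dagger$, so (10) gives
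$$0=TT^\dagger-1=(gG-v)\,\partial^{-1}g^\dagger-g\,\partial^{-1}(gG-v)^\dagger .$$
The $\mu$-th entry of $gG-v$ lies in $\mathbb C(x)e^{ic_\mu x}$, while $g_\mu$ lies in $\mathbb C(x)e^{i\bar c_\mu x}$. Distinct exponentials are linearly independent over $\mathbb C(x)$. Lemma 8 therefore gives $\sum(gG-v)_\mu\otimes\bar g_\mu=0$, and so $g=vG^{-1}$.

Let $V$ be the graded space whose restriction to $t_0$ is spanned by the $v_\mu$. Regard $T_V$ as the pseudodifferential operator $1+vG^{-1}\partial^{-1}v^\dagger$. Integration by parts shows that its symbol is the expansion of $e_z^{-1}T_Ve_z$ at $z=\infty$. We have shown that $T=T_V$ at $t_0$.

The coefficients of $T$ satisfy (9). By Lemma 5 so do those of $T_V$, with its own potential. In (9), the case $l=0$ expresses the potential as $-2i\partial w_1$. Thus (9) expresses every $t$-derivative of every coefficient as a universal polynomial in the coefficients and their $x$-derivatives. So all $t$-derivatives of $T$ and $T_V$ agree at $t_0$, and $T=T_V$ by analyticity.

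Letting $x\to\infty$ in the symbols gives $B=B_V$, and hence $w=w_V$. Now (16) is formula (2). By (17) and Lemma 5, $V$ contains no $e_c$.

### Step 6. The space $V$ is invariant under $F(D)$

Put
$$L=D-\sum_js_j\varphi_jD^{-1}\bar\varphi_j=D-\sum_js_jR_j(D-k_j)^{-1}\bar R_j .$$
For a solution $\varphi$ of $H\varphi=0$ we have the operator identities
$$H\circ\varphi=\varphi H_0+2\varphi_x\partial,\qquad\bar\varphi H=H_0\circ\bar\varphi-2\partial\circ\bar\varphi_x .$$
They give $[H,\varphi\partial^{-1}\bar\varphi]=2(|\varphi|^2)_x$. Since $[H,D]=iu_x$ and $D^{-1}=i\partial^{-1}$, it follows that $[H,L]=0$.

Applying (U) to $LW-WF(D)$ gives $LW=WF(D)$, and so $LT=TF(D)$.

We compute the parts of negative order at $t_0$, in the notation of Proposition 7. By (2), $L=D-i\sum\sigma_j\Psi_j\partial^{-1}\bar\Psi_j$. By (5), $\bar\Psi_jg=-(b_j^\dagger G^{-1})_x$. Using (10),
$$(LT)_-=\Big(Dg+i\sum_j\sigma_j\Psi_jb_j^\dagger G^{-1}\Big)\partial^{-1}v^\dagger-i\sum_j\sigma_j\Psi_j\partial^{-1}\bar e_{k_j}.$$
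Similarly, $F(D)=D-i\sum\sigma_je_{k_j}\partial^{-1}\bar e_{k_j}$ and $v^\dagger e_{k_j}=-b_{j,x}$. Using (10) and (7),
$$(TF(D))_-=g\,\partial^{-1}(F(D)v)^\dagger-i\sum_j\sigma_j\Psi_j\partial^{-1}\bar e_{k_j}.$$

Hence $g\,\partial^{-1}(F(D)v)^\dagger=\tilde g\,\partial^{-1}v^\dagger$ for some row vector $\tilde g$. The $g_\mu$ are linearly independent, so Lemma 8 gives $F(D)v_\mu\in V$ for all $\mu$. Thus $V$ is admissible, and the map is surjective.

### Step 7. Injectivity

Let $V$ be admissible and let $\psi$ be given by (2). The solution $\psi$ determines $u$. By Lemmas 5 and 6 and by (U), $u$ determines $w_V$.

The function $B_Vw_V=e_z^{-1}T_Ve_z$ is holomorphic in $z\in\mathbb C_+$. It does not vanish identically at any $z=c\in\mathbb C_+$, because $e_c\notin V=\ker T_V$. Hence $d_c$ is the order of the pole of $w_V$ at $c$.

So $\psi$ determines $B_V$, and with it $T_Ve_z$. Differentiating in $z$ determines $T_V$ on $\mathcal S$, and hence its kernel $V$. ∎

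## 6. Proofs of the remaining results

**Proof of Theorem 2.** By Leibniz's rule, $F(D)-F(c)$ lowers the order of an element of $\mathcal S_c$ by exactly $r_c$, and it kills the elements of order less than $r_c$. For admissible $V$, the set $S_c$ therefore contains $m-r_c$ whenever it contains $m\ge r_c$. Also $0\notin S_c$. This forces the form (3).

The $p_{c,\nu}$ are the elements of order $m_{c,\nu}$ in the reduced echelon basis of $V_c$, so $V$ determines them. The listed vectors lie in $V$ and realize each order in $S_c$ exactly once. They therefore form a basis.

Conversely, for any parameters the listed vectors span a graded space with order sets (3), and this space contains no $e_c$. It is invariant under $F(D)$, because $(F(D)-F(c))^{N_{c,\nu}}p_{c,\nu}=0$.

Finally, a nonzero admissible space exists exactly when $r_c\ge2$ for some $c\in\mathbb C_+$. The zeros of $F'$ are symmetric about $\mathbb R$, so this is the stated criterion. ∎

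**Proof of Theorem 3.** Everything except (4) follows from Theorem 1, Lemma 6 and Proposition 7. Note that $\prod|x-2ct|^{2\kappa_c}$ is positive away from the origin.

Put $\lambda=\log\tau$, and expand $\log w_V=\sum_{l\ge1}\eta_lz^{-l}$. By Lemma 6, each $\eta_l$ and all its derivatives tend to $0$ as $x\to\pm\infty$. The equation $(H+2iz\partial)w_V=0$ gives
$$\begin{aligned}
2i\eta_{1,x}&=-2\lambda_{xx},\\
2i\eta_{2,x}&=-i\eta_{1,t}-\eta_{1,xx},\\
2i\eta_{3,x}&=-i\eta_{2,t}-\eta_{2,xx}-\eta_{1,x}^2 .
\end{aligned}$$
The first two equations yield $\eta_1=i\lambda_x$ and $\eta_2=-\frac i2\lambda_t-\frac12\lambda_{xx}$. The third becomes
$$\lambda_{xx}^2=\tfrac12\lambda_{tt}+\partial\big(2i\eta_3+\eta_{2,x}-\tfrac i2\lambda_{xt}\big).$$
Integrating over the strip $|t|\le t_1$,
$$\iint_{|t|\le t_1}\lambda_{xx}^2\,dx\,dt=\frac12\,\mathrm{p.v.}\!\int_{\mathbb R}\big(\lambda_t(x,t_1)-\lambda_t(x,-t_1)\big)dx .$$

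From the top part of $\tau$,
$$\lambda_t=-4\sum_c\kappa_c\operatorname{Re}\frac{c}{x-2ct}+O\Big(\frac1{x^2+t^2}\Big).$$
Since $\mathrm{p.v.}\int_{\mathbb R}(x-2ct)^{-1}dx=i\pi\operatorname{sgn}t$, we get
$$\mathrm{p.v.}\!\int_{\mathbb R}\lambda_t(x,\pm t_1)\,dx=\pm4\pi\sum_c\kappa_c\operatorname{Im}c+O(1/t_1).$$
Letting $t_1\to\infty$ proves (4). ∎

**Proof of Corollary 4.** Here $F'=1+s_1|a_1|^2/(z-k_1)^2$. It has a zero in $\mathbb C_+$ only if $s_1=1$ and $a_1\ne0$. That zero is $c=k_1+i|a_1|$, and $r_c=2$.

By Theorem 2, $S_c=\{1,3,\dots,2N-1\}$ for some $N\geq 0$. The free parameters are indexed by $m=0,2,\dots,2N-2$, and
$$\kappa_c=N^2-\binom N2=\frac{N(N+1)}2 .$$
Now apply Theorems 1 and 3. ∎

**Example.** Take $n=1$, $s_1=a_1=1$, $k_1=0$ and $V=\mathbb C\,(x-\frac12-2it)e^{-x+it}$. Then (2) is the Peregrine breather
$$\psi=e^{2it}\Big(1-\frac{4(1+4it)}{1+4x^2+16t^2}\Big),$$
and (4) gives $\iint(|\psi|^2-1)^2\,dx\,dt=4\pi$.
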